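# Localization length and re-entrant quantization of the helical quantum Hall phase in graphene

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations by Ding, Xu and Chen [arXiv:2306.06939] indicate that weak nonmagnetic disorder, or heating, brings the conductance of the Rashba-gapped helical edges of graphene back toward $2e^2/h$. However, they leave open whether the recovery can be complete and how long the sample may be. In this work, we answer both questions for the two-dimensional tight-binding model at weak disorder, with errors controlled uniformly in the sample length. Nonmagnetic disorder of strength $W$ raises the localization length from order $1/\lambda$ to order $W^2/\lambda^2$, where $\lambda$ is the Rashba coupling. We obtain the prefactors and the entire crossover. For samples between these two lengths, disorder takes the conductance all the way from $0$ to $2e^2/h$. A random out-of-plane Zeeman field cannot do this in any realization. We also derive a closed formula for the finite-temperature conductance and a disorder-independent sum rule. At finite temperature the quantization is re-entrant: increasing disorder first destroys it and then restores it.

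## I. Introduction

The helical edge modes of a quantum spin Hall insulator are protected from backscattering by time-reversal symmetry [1]. Neutral graphene in a magnetic field supports similar modes when its zeroth Landau level is spin polarized [2,3]. Their protection instead requires conservation of spin along the field, which Rashba spin-orbit coupling (RSOC) violates. Helical transport has been observed in tilted fields [4] and on a screening substrate [5]. In the latter experiment the resistance leaves its quantized value on cooling.

Abanin, Lee and Levitov noted that RSOC gaps these modes, and estimated the mean free path at energies outside the gap [6]. Huang and Cazalilla studied a single scatterer at an armchair edge [7]. Ding, Xu and Chen [8] simulated a zigzag ribbon with the Fermi energy inside the gap. They found that nonmagnetic disorder raises the conductance from $1.1$ to $1.8\,e^2/h$, that $\sigma_z$-type disorder is less effective, and that heating also helps.

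Related analytical results concern effective models. Bocquet solved the one-dimensional massive Dirac equation in a white-noise potential in terms of Bessel functions [9]; see also Refs. [10,11]. Delplace, Li and Büttiker found an inverse-square law for the localization length of a helical edge in a weak magnetic field [12]. Diffusion limits have been established for continuum edge modes [13] and one-dimensional operators [14]. These works do not control the two-dimensional lattice model. There, bulk states generate a random, nonlocal spin-flip amplitude of order $\lambda W$. At fixed $W$ and small $\lambda$, this is much larger than the inverse localization length one wants to compute.

In this paper, we reduce the lattice problem exactly to a product of $2\times2$ matrices with exponentially decaying memory, and we analyze that product uniformly in $\lambda/W^2$. The Bessel ratio and the one-channel conductance distribution that emerge are known functions [9,15]. To our knowledge, their validity for the lattice model, with microscopic coefficients and error bounds, is new. So are the impossibility of recovery by $\sigma_z$-type disorder, the lattice sum rule and the re-entrance.

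## II. Model Hamiltonian

We use the model of Ref. [8],

$$
H=H_t+M_z\sigma_z-i\lambda\sum_{\langle ij\rangle}e^{i\phi_{ij}}c_i^\dagger(\boldsymbol\sigma\times\hat{\boldsymbol r}_{ij})_zc_j+W\sum_i\omega_i\,c_i^\dagger\sigma_\mu c_i. \tag{1}
$$

Here $H_t=-t\sum_{\langle ij\rangle}e^{i\phi_{ij}}c_i^\dagger c_j$ is the honeycomb hopping in a uniform perpendicular field. The $\omega_i$ are independent and uniform on $[-\frac12,\frac12]$. The disorder is nonmagnetic for $\mu=0$ and of $\sigma_z$ type for $\mu=z$. We set $t=\hbar=1$ and take $\lambda>0$.

We consider the wide-ribbon limit, in which each zigzag edge bounds a half-plane. Sites are labeled by a column $n\in\mathbb Z$ and a row $j\ge1$ at height $y_j$. Lengths along the edge are measured in periods $\sqrt3a$, where $a$ is the bond length. RSOC and disorder act in $L$ columns, and the rest of the half-plane forms the leads:

$$
H=H_0+Y_L,\qquad H_0=H_t+M_z\sigma_z,\qquad Y_L=\sum_{n=1}^LU_n,\qquad U_n=\lambda R_n+WV_n.
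$$

The term $V_n$ is the disorder in column $n$. The term $R_n$ contains the Rashba bonds within that column and those joining it to column $n-1$.

We define the helical phase by the band structure found in Refs. [2,6,8]:

**(A)** The energy $-M_z$ belongs to the spectrum of $H_t(k)$ at exactly one momentum $k_0$. There it is a simple isolated eigenvalue with slope of modulus $v>0$, and RSOC opens a gap at first order.

With Bloch phases referred to the actual site positions, $H_t(k)$ is real and tridiagonal, so the normalized edge state $u_j$ can be chosen real. Let $\Gamma=(-1)^j$. The operator $\Pi=\Gamma\sigma_x$ anticommutes with $H_0$ and exchanges the two zero-energy modes $u\otimes{\uparrow}$ and $\Gamma u\otimes{\downarrow}$.

In terms of the velocity $\hat{\boldsymbol v}=i[H_t,\boldsymbol r]$, the RSOC is $\pm(\lambda/a)(\sigma_x\hat v_y-\sigma_y\hat v_x)$. Since $\Gamma\partial_kH_t$ is real and antisymmetric, $\langle\Gamma u|\hat v_x|u\rangle=0$. The eigenvalue equation gives $\langle\Gamma u|\hat v_y|u\rangle=2iM_z\langle\Gamma u|y|u\rangle$. This determines the half-gap $\Delta$, and we introduce three further parameters:

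$$
\Delta=\frac{2\lambda M_z}{a}\Big|\sum_j(-1)^jy_ju_j^2\Big|,\qquad
\kappa=\frac\Delta v,\qquad
D=\frac{W^2}{6v^2}\sum_ju_j^4,\qquad z=\frac{2\kappa}{D}. \tag{2}
$$

In the Dirac approximation the zigzag mode lies in one valley [6], where $\Gamma\hat v_y=\pm i\hat v_x$. The velocity then cancels from $\kappa$, and the clean decay length is $ta/\lambda$, independent of the field and of $M_z$. We do not use this approximation below.

Throughout, $\lambda,W\le\varepsilon_0$ for a small constant $\varepsilon_0>0$. The constants $\varepsilon_0$, $C$, $c$ and those in $O(\cdot)$ depend only on $H_0$, and on a fixed number $N$ where one appears. We write $x\asymp y$ if $cy\le x\le Cy$.

## III. Effect of disorder and temperature on the edge conductance

Let $\mathcal T_L(E)$ be the transmission of one edge and $\Lambda_L=-\frac12\ln\mathcal T_L$. The localization length is defined by $\xi^{-1}=\lim_{L\to\infty}\Lambda_L/L$. At $E_F=0$ the two-terminal conductance is

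$$
G=\frac{e^2}{h}\int w_T\,(\mathcal T_L^{\rm top}+\mathcal T_L^{\rm bottom})\,dE,\qquad
w_T(E)=\frac{1}{4k_BT\cosh^2(E/2k_BT)}.
$$

We write $G_0=2e^2/h$ and denote disorder averages by $\langle\cdots\rangle$. Under assumption (A), we prove the following five results.

**(i) Nonmagnetic disorder.** At $E=0$, with probability one,

$$
\xi^{-1}=\gamma\,[1+O(W+\lambda^{1/4})],\qquad \gamma=\kappa\,\frac{I_1(z)}{I_0(z)}, \tag{3}
$$

where $I_\nu$ is the modified Bessel function. Moreover, for every $L$,

$$
e^{-C\gamma L}\le\langle\mathcal T_L\rangle\le Ce^{-c\gamma L}. \tag{4}
$$

No relation between $\lambda$ and $W$ is required. The length $\xi$ crosses over from $v/\Delta$ at $z\gg1$ to

$$
\xi\simeq\frac{D}{\kappa^2}=\frac{W^2}{6\Delta^2}\sum_ju_j^4\qquad(z\ll1).
$$

In particular, let $\lambda\to0$ with $\lambda^{-1}\ll L\ll\lambda^{-2}$ at $T=0$. Then $G\to0$ in the clean ribbon, whereas $\langle G\rangle\to G_0$ for every fixed $0<W\le\varepsilon_0$. For $L\gg\lambda^{-2}$, both tend to zero.

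**(ii) $\sigma_z$-type disorder.** At $E=0$, for every realization and every $L$,

$$
\Lambda_L=[1+O(W+\lambda)]\ln\cosh\kappa L. \tag{5}
$$

Such disorder therefore never restores quantization when $\kappa L\gg1$.

**(iii) Finite temperature.** For nonmagnetic disorder, let $W\to0$ and $z\to0$ at arbitrary relative rates, with $k_BT\le NW^2$. Then, uniformly in $L$,

$$
\frac{\langle G\rangle}{G_0}=\int w_T(E)\,\mathcal G(2\gamma_EL)\,dE+o(1),\qquad
\gamma_E=\frac{\kappa^2D}{D^2+4E^2/v^2}, \tag{6}
$$

where

$$
\mathcal G(s)=2\pi\int_0^\infty\frac{x\tanh\pi x}{\cosh\pi x}\,e^{-(x^2+1/4)s}dx
$$

decreases from $\mathcal G(0)=1$ to zero.

**(iv) Sum rule.** For both types of disorder, every realization and $0<\rho\le\varepsilon_0$,

$$
\int_{-\rho}^{\rho}\Big(1-\frac{E^2}{\rho^2}\Big)\ln\frac1{\mathcal T_L(E)}\,dE=\pi v\kappa^2L\,[1+O(\delta_\rho)], \tag{7}
$$

where $\delta_\rho=\rho+(W+\lambda+L^{-1})/\rho$. Thus, to leading order, disorder only redistributes backscattering in energy. For $0<k_BT\le\rho/4$ it follows that

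$$
1-\frac G{G_0}\le\frac{\pi v\kappa^2L}{4k_BT}[1+O(\delta_\rho)]+2e^{-\rho/2k_BT}. \tag{8}
$$

**(v) Re-entrance.** In any limit with $\lambda\ll k_BT\ll\lambda^2L\ll1$, nonmagnetic disorder gives

$$
\frac{\langle G\rangle}{G_0}\to
\begin{cases}
1,&W=0,\\
0,&W^2=k_BT,\\
1,&\lambda^2L\ll W^2\ll1.
\end{cases} \tag{9}
$$

The middle line also shows that the length scale $k_BT/\lambda^2$ in Eq. (8) cannot be improved uniformly in $W$.

## IV. Transfer matrix of the edge

### A. Exact reduction

By (A), analytic perturbation theory and compactness of the Brillouin zone, there is an $\alpha>0$ with the following property. For small complex $E$, the only singularities of $[H_0(k)-E]^{-1}$ in $|\mathrm{Im}\,k|\le3\alpha$ are the poles

$$
k_\pm=k_0\pm E/v+O(E^2),
$$

one for each spin, and $|\mathrm{Im}\,k_\pm|<\alpha/4$.

Let $\Phi_n$ be the pair of right- and left-moving Bloch waves of unit flux, with phases measured from column $n$. Then $\Phi_{n-1}=\Phi_ne^{i\hat k}$ with $\hat k=\mathrm{diag}(k_+,k_-)$. The Pauli matrix $\tau_z$ acts on this pair.

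Using the $2\pi$-periodic form of $H_0(k)$, define a Green's function between columns $m$ and $l$ by

$$
K_{ml}=\int_{\mathrm{Im}\,k=\alpha}\frac{dk}{2\pi}\,e^{ik(m-l)}[H_0(k)-E]^{-1}.
$$

Shifting the contour gives

$$
\|K_{ml}\|\le C\min\{e^{-3\alpha(m-l)},e^{-\alpha(m-l)/2}\}.
$$

Hence $K$, restricted to columns $m\le n$, is bounded in both norms

$$
\|\psi\|_\beta=\sup_{m\le n}e^{-\beta(n-m)}\|\psi(m)\|,\qquad\beta=\alpha,\,2\alpha.
$$

In these norms $Y_n=O(\lambda+W)$. The Neumann series for

$$
\Psi_n=\Phi_n-KY_n\Psi_n
$$

therefore converges uniformly in $n$ and in the realization.

For real parameters, $\Psi_n$ solves the Schrödinger equation for the sample of length $n$ and approaches $\Phi_n$ on the far right. Moving the contour to $\mathrm{Im}\,k=-3\alpha$ shows that it approaches $\Phi_0A_n$ on the far left, for some $2\times2$ matrix $A_n$. Current conservation gives $A_n^\dagger\tau_zA_n=\tau_z$. Green's identity for the samples of lengths $n$ and $n-1$ gives

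$$
i\Psi_n^\dagger U_n\Psi_{n-1}=\tau_ze^{i\hat k}-A_n^\dagger\tau_zA_{n-1}.
$$

Consequently,

$$
Q_n\equiv A_n^{-1}A_{n-1}=e^{i\hat k}-i\tau_z\Psi_n^\dagger U_n\Psi_{n-1}\in U(1,1). \tag{10}
$$

This identity includes all bulk states. The matrix $Q_n$ depends only on the disorder in columns up to $n$. It extends to a uniformly bounded analytic function of small complex $(\lambda,W,E)$, with the dagger understood by analytic continuation.

Its dependence on distant columns is weak. Suppose two samples agree in their last $d$ columns. Then

$$
\Psi-\Psi'=-(1+KY)^{-1}K(Y-Y')\Psi'.
$$

The source $(Y-Y')\Psi'$ is supported on $m\le n-d$ and has bounded $\alpha$-norm, so its $2\alpha$-norm is $O(e^{-\alpha d})$. Thus

$$
\|Q_n-Q_n'\|\le Ce^{-\alpha d}. \tag{11}
$$

For a function $f$ of the columns up to $n$, let $[f]$ be the least constant such that $|f-f'|\le[f]e^{-\alpha d}$ whenever the last $d\ge0$ columns agree. We call $\sup|f|+[f]$ the memory norm. By Eq. (11) and Cauchy's estimates, Taylor remainders of $Q_n$ obey their usual bounds in this norm.

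### B. Recursion for the reflection amplitude

The vector $\zeta_n=Q_n\cdots Q_1(0,1)^{\mathsf T}$ describes a wave incident from the right. Its reflection amplitude is $r_n=\zeta_n^+/\zeta_n^-$, and $\mathcal T_n=|\zeta_n^-|^{-2}=1-|r_n|^2$.

Put $e^{i\theta_n}=(Q_n)_{11}/(Q_n)_{22}$ and $b_n=(Q_n)_{12}/(Q_n)_{11}$. With $r=r_{n-1}$ and $r_0=0$,

$$
r_n=e^{i\theta_n}\frac{r+b_n}{1+\bar b_nr},\qquad
\Lambda_n-\Lambda_{n-1}=\ln\frac{|1+\bar b_nr|}{\sqrt{1-|b_n|^2}}. \tag{12}
$$

Conjugation by $\sigma_z$ reverses $\lambda$. Hence the diagonal entries of $Q_n$ are even in $\lambda$, and the other entries are odd. Choose the relative phase of the Bloch waves so that the first-order term of $b_n$ is positive. With $q=2E/v$ and $\vartheta_n=\theta_n|_{\lambda=0}$, Eq. (10) gives

$$
\theta_n=\vartheta_n+O(\lambda^2),\qquad \vartheta_n=q+O(W+|E|^2),\qquad b_n=\kappa+O\big(\lambda(W+|E|+\lambda^2)\big). \tag{13}
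$$

Since $\operatorname{artanh}|r_n|\le\operatorname{artanh}|r|+\operatorname{artanh}|b_n|$, every realization satisfies

$$
\Lambda_L\le\ln\cosh(C\lambda L). \tag{14}
$$

By Eq. (11), extending the sample to $n=-\infty$ defines a stationary ergodic sequence within $O(e^{-\alpha n})$ of $Q_n$. Since $\|Q_n^{\pm1}\|\le e^{C\lambda}$, the two matrix products differ by a bounded factor. The Furstenberg–Kesten theorem [16] then shows that $\Lambda_L/L$ converges almost surely to a constant.

### C. The two types of disorder

At $\lambda=E=0$, write $Q_n=e^{ik_0}\mathrm{diag}(e^{i\varphi_+},e^{i\varphi_-})$, so that $\vartheta_n=\varphi_+-\varphi_-$. The operator $\Pi$ anticommutes with $K$ and exchanges the two Bloch waves $\Phi^\pm$ up to a phase.

For $\sigma_z$-type disorder, $\Pi$ also anticommutes with $Y_n$. It therefore exchanges the two exact solutions, and $A_n$ is a multiple of the identity. Hence, to all orders in $W$,

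$$
\vartheta_n=0\qquad(\sigma_z\text{-type disorder},\ E=0). \tag{15}
$$

For nonmagnetic disorder, $\varphi_\pm=\mp\eta_n+O(W^2)$, where

$$
\eta_n=\frac Wv\sum_j\omega_{nj}u_j^2,\qquad\langle\eta_n^2\rangle=D/2.
$$

Let $\mathbb E_n$ denote the average over column $n$ alone. It removes all terms linear in $V_n$, so Eq. (10) gives

$$
\mathbb E_n\varphi_\pm=\pm W^2\,\mathrm{Re}\,\mathbb E_n[\Phi^{\pm\dagger}V_nK^\dagger V_n\Phi^\pm]+O(W^3).
$$

Now $\Pi$ commutes with $V_n$. The two second-order terms are therefore equal, and they cancel in $\vartheta_n$. For $|E|\le NW^2$ we obtain, in the memory norm,

$$
\vartheta_n=-2\eta_n+O(W^2),\qquad\mathbb E_n\vartheta_n=q+O(W^3),\qquad\mathbb E_n\vartheta_n^2=2D+O(W^3). \tag{16}
$$

Nonmagnetic disorder thus makes the relative phase of the two modes diffuse, whereas $\sigma_z$-type disorder leaves it locked.

## V. Origin of the disorder-enhanced conductance

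### A. Locked phase

Let $E=0$, and suppose that $|\theta_n|+|b_n-\kappa|\le\delta\kappa$ for all $n$, with $\delta\ge\kappa$ small. We compare $r_n$ with the orbit $s_n=\tanh(n\operatorname{artanh}\kappa)$ of the map $r\mapsto(r+\kappa)/(1+\kappa r)$. The error $e_n=|r_n-s_n|$ obeys

$$
e_n\le\frac{e_{n-1}}{|1+\kappa r_{n-1}|(1+\kappa s_{n-1})}+C\delta\kappa.
$$

For $n\le\lceil1/\kappa\rceil$ this gives $e_n\le C\delta\kappa n$. Afterwards $s_n>3/4$, and the prefactor is at most $1-\kappa/2$ as long as $e_{n-1}\le3/4$. By induction, $e_n\le C\delta s_n$ for all $n$.

The increment of $\Lambda$ along the comparison orbit is $\asymp\kappa s_{n-1}+\kappa^2$. By Eq. (12), the true increment differs from it by a relative amount $O(\delta)$. Summing gives

$$
\Lambda_L=[1+O(\delta)]\ln\cosh\kappa L.
$$

For $\sigma_z$-type disorder, Eqs. (13) and (15) allow $\delta=C(W+\lambda)$, which proves (ii). For nonmagnetic disorder with $W\le\lambda^{5/4}$, we may take $\delta=C\lambda^{1/4}$. Since $I_1/I_0=1+O(1/z)$, this proves (i) in that range.

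### B. Diffusing phase

For the remaining range we use the perturbed-test-function method [17]. We add to $\Lambda_n$ a bounded term that makes its mean increment nearly constant. Define

$$
\mathcal L=\kappa(1-r^2)\partial_r+iq\,r\partial_r-D(r\partial_r)^2,
$$

$$
\chi(r)=\sum_{l\ge1}\frac{(-1)^{l+1}}{l}p_lr^l,\qquad p_l=\frac{I_{l+\nu}(z)}{I_\nu(z)},\qquad\nu=-\frac{iq}D.
$$

The Bessel recurrence reads $\kappa(p_{l-1}-p_{l+1})=(Dl-iq)p_l$. Comparing powers of $r$ gives

$$
\kappa r+\mathcal L\chi=\kappa p_1. \tag{17}
$$

We will combine this with $\Lambda_n-\Lambda_{n-1}=\mathrm{Re}(\bar b_nr)+O(\lambda^2)$.

### C. The range $z\ge1$, $W\ge\lambda^{5/4}$

Here $E=0$ and $\gamma\asymp\lambda$. The standard relations

$$
\sum_{l\in\mathbb Z}I_l=e^z,\qquad\sum_{l\in\mathbb Z}l^2I_l=ze^z,\qquad I_0\ge ce^z/\sqrt z
$$

give $|\chi^{(j)}|\le\sum_{l\ge1}l^{j-1}p_l\le Cz^{j/2}$ on the unit disk, for $j=1,2,3$. Also,

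$$
(1+r)\chi'=p_1+\sum_{l\ge1}(p_{l+1}-p_l)(-r)^l.
$$

Since $p_l$ decreases in $l$, the function $(1-r^2)\chi'$ is bounded and has Lipschitz constant $O(\sqrt z)$.

Set $r'=(r+\kappa)/(1+\kappa r)$, so that $r_n=e^{i\vartheta_n}r'+O(\lambda W+\lambda^2)$. Integrating along $(r+s)/(1+sr)$ for $0\le s\le\kappa$ gives

$$
\chi(r')-\chi(r)=\kappa(1-r^2)\chi'(r)+O(\lambda^2\sqrt z).
$$

Taylor expansion in $\vartheta_n$, with Eq. (16), gives

$$
\mathbb E_n\chi(e^{i\vartheta_n}r')=\chi(r')-D(r\partial_r)^2\chi(r)+O\big(z^{3/2}(W^3+D\kappa)\big).
$$

Replacing $r_n$ by $e^{i\vartheta_n}r'$ costs $O(\sqrt z(\lambda W+\lambda^2))$. As $z\asymp\lambda/W^2$, all these errors are $O(\lambda^{3/2}+\lambda^{5/2}/W)=O(\lambda^{5/4})$.

By Eq. (17), the quantity $Z_n=\Lambda_n+\mathrm{Re}\,\chi(r_n)$ therefore satisfies

$$
\mathbb E_nZ_n-Z_{n-1}=\gamma[1+O(\lambda^{1/4})],\qquad|Z_n-\mathbb E_nZ_n|\le C\sqrt z\,W\le C\sqrt\gamma. \tag{18}
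$$

Finally, $\chi(r)$ is the average of $\ln(1+re^{i\varphi})$ with weight proportional to $e^{z\cos\varphi}$. Hence $\mathrm{Re}\,\chi\le\ln2$.

### D. The range $z\le1$

We now allow $|E|\le NW^2$. Note that $\lambda\asymp zW^2$, and put $\gamma_0=\kappa^2/D\asymp z^2W^2$. The power series of $I_\nu$, together with $|l+\nu|\ge l$, gives

$$
|p_l|\le\frac{2(z/2)^l}{l!},\qquad p_1=\frac{\kappa}{D-iq}[1+O(z^2)].
$$

Thus $\chi-p_1r$ and its first three derivatives are $O(z^2)$ on the disk. Equations (12) and (13) give

$$
r_n=e^{i\vartheta_n}r+\kappa(1-r^2)+O(\lambda W).
$$

The term $\mathrm{Re}[(\bar b_n-\kappa)r]=O(\lambda W)$ in the increment of $\Lambda$ can now be much larger than $\gamma_0$, so it must be cancelled exactly. We set

$$
Z_n=\Lambda_n+\mathrm{Re}[\chi(r_n)+f_nr_n],
$$

where $f_n=O(zW)$ is a function of the columns up to $n$, to be constructed. Define

$$
\mathcal P_nf=\mathbb E_n[e^{i\vartheta_n}f],\qquad
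g_{n-1}=\mathbb E_n\big[\bar b_n-\kappa+p_1(e^{i\vartheta_n}-1-iq+D)\big].
$$

By Eqs. (13) and (16), $g_n=O(zW^3)$ in the memory norm. We keep the terms linear in $r$ as they are, Taylor expand $\chi-p_1r$, and use Eq. (17). The result is

$$
\mathbb E_nZ_n-Z_{n-1}=\kappa\,\mathrm{Re}\,p_1+\mathrm{Re}\big[r(g_{n-1}+\mathcal P_nf_n-f_{n-1})\big]+O(z^2W^3). \tag{19}
$$

It remains to solve $f_{n-1}=g_{n-1}+\mathcal P_nf_n$. Let $f^\circ$ be the value of $f$ at $\omega=0$, so that $|f-f^\circ|\le[f]$. We have $\mathcal P_n1=1+iq-D+O(W^3)$ in the memory norm, and $[e^{i\vartheta_n}]\le CW$. Two histories that agree in their last $d$ columns agree in their last $d+1$ once a common column is appended. Splitting $f=f^\circ+(f-f^\circ)$ therefore gives

$$
\begin{aligned}
|(\mathcal P_nf)^\circ|&\le(1-D+CW^3)|f^\circ|+[f],\\
[\mathcal P_nf]&\le CW^3|f^\circ|+e^{-\alpha}(1+CW)[f].
\end{aligned} \tag{20}
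$$

For small $W$, it follows that $\mathcal P_n$ contracts the equivalent norm $|f^\circ|+4[f]/(1-e^{-\alpha})$ by a factor $1-D/2$. Hence

$$
f_{n-1}=g_{n-1}+\mathcal P_ng_n+\mathcal P_n\mathcal P_{n+1}g_{n+1}+\cdots
$$

converges, and $f_n=O(zW^3/D)=O(zW)$ as required. The second line of Eq. (20) then yields the sharper bound $[f_n]=O(zW^3)$.

With this choice the middle term of Eq. (19) vanishes. Moreover, $f_nr_n=f_n^\circ r+O(zW^2)$, so the leading fluctuation of $Z_n$ comes from $p_1r_n$. We conclude that

$$
\begin{aligned}
\mathbb E_nZ_n-Z_{n-1}&=\kappa\,\mathrm{Re}\,p_1+O(W\gamma_0),\\
Z_n-\mathbb E_nZ_n&=2\eta_n\,\mathrm{Im}(p_1r)+O\big((W+z)\sqrt{\gamma_0}\big)=O(\sqrt{\gamma_0}).
\end{aligned} \tag{21}
$$

### E. Localization length and mean transmission

Let $E=0$. Then $\kappa p_1=\gamma$, and $\gamma\asymp\gamma_0$ for $z\le1$. By Eqs. (18) and (21),

$$
Z_L=\gamma L[1+O(W+\lambda^{1/4})]+\mathcal M_L,
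$$

where $\mathcal M_L$ is a martingale with increments bounded by $C\sqrt\gamma$. Azuma's inequality [18] gives

$$
\Pr(|\mathcal M_L|>s)\le2e^{-cs^2/(\gamma L)}.
$$

Thus $\mathcal M_L/L\to0$ almost surely. Since $Z_L-\Lambda_L$ is bounded in $L$, Eq. (3) follows. Taking $s=\gamma L/4$ and using $\Lambda_L\ge Z_L-C$ gives the upper bound in Eq. (4).

By Jensen's inequality, the lower bound follows once we show $\langle\Lambda_L\rangle\le C\gamma L$. If $z\ge1$ or $DL\le1$, this is a consequence of Eq. (14). Otherwise, we use $|Z_L-\Lambda_L|\le Cz|r_L|$ and $|r_L|^2\le2\Lambda_L$ to obtain

$$
\langle\Lambda_L\rangle\le C\gamma L+Cz\langle\Lambda_L\rangle^{1/2}.
$$

This suffices because $z^2=4\gamma_0/D\le4\gamma_0L$. The proof of (i) is complete.

## VI. Temperature effect on the conductance

### A. Conductance formula

Let $W,z\to0$ with $|E|\le N'W^2$ for a fixed $N'$, so that $\gamma_E\asymp\gamma_0$. By Eq. (21), an increment of $Z_n$ has conditional mean $\gamma_E[1+o(1)]$ and conditional variance

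$$
\gamma_E|r|^2-D\,\mathrm{Re}(p_1^2r^2)+o(\gamma_0).
$$

The term containing $r^2$ averages out. Indeed,

$$
\mathbb E_nr_n^2-r^2=(2iq-4D)r^2+O(W^3+\lambda),\qquad r_n^2-\mathbb E_nr_n^2=O(W).
$$

Summing this relation and applying Doob's inequality to its martingale part gives, for fixed $s$,

$$
\Big\langle\max_{n\le s/\gamma_E}\Big|\gamma_0\sum_{m<n}r_m^2\Big|\Big\rangle
\le\frac{C_s\gamma_0}{D}\Big(1+\frac{W^3+\lambda}{\gamma_0}+\frac W{\sqrt{\gamma_0}}\Big)\le C_s'(W+z).
$$

Also, $|r_n|^2=1-e^{-2\Lambda_n}$ and $Z_n-\Lambda_n=O(z)$.

We apply the martingale diffusion theorem [19, Theorem 7.4.1]. It applies to a process with uniformly vanishing jumps and to a well-posed diffusion with continuous coefficients. If the accumulated conditional mean and variance of the process approach the corresponding integrals of those coefficients, in probability and uniformly on bounded intervals, then the process converges in law to the diffusion. Here the limit in the variable $s=\gamma_En$ is

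$$
d\Lambda=ds+\sqrt{(1-e^{-2\Lambda})_+}\,dB_s,\qquad\Lambda(0)=0.
$$

This equation is well posed by the Yamada–Watanabe criterion, because its noise coefficient is Hölder continuous with exponent $\frac12$.

By Itô's formula, $X=e^{2\Lambda}-1$ has generator $2\partial_XX(1+X)\partial_X$. This is the one-channel Dorokhov–Mello–Pereyra–Kumar equation, whose known solution gives $\langle(1+X)^{-1}\rangle=\mathcal G(2s)$ [15].

Therefore $\langle\mathcal T_L(E)\rangle-\mathcal G(2\gamma_EL)\to0$ along any sequence with $\gamma_EL$ bounded. If $\gamma_EL\to\infty$, both terms vanish, the first by Eq. (21) and the argument of Sec. V E. Energies beyond $N'W^2$ have thermal weight at most $2e^{-N'/N}$. Letting $N'\to\infty$ proves (iii).

### B. Sum rule

We adapt the contour argument behind the trace formulas of one-dimensional scattering theory [20]. Let $|E|\le\rho$ and $E''=\mathrm{Im}\,E\ge0$, and put $\epsilon=\lambda+W+\rho$. Equation (10) gives

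$$
Q_n(E)=Q_n(\mathrm{Re}\,E)\,[1-\tau_zE''/v+O(\epsilon E'')].
$$

Hence $Q_n^\dagger\tau_zQ_n\le\tau_z$, with the ordinary adjoint. This implies $\zeta_n^-\ne0$ and $|r_n|<1$. The same expansion gives $|e^{i\theta_n}|\le1-cE''$.

The recursion for $r_n$ remains valid with $\bar b_n$ replaced by $\tilde b_n=(Q_n)_{21}/(Q_n)_{22}$, which obeys the same estimate as $b_n$ in Eq. (13). Thus $|r_n|\le(1-cE'')|r_{n-1}|+C\lambda$, and so $|r_n|\le C\lambda/E''$.

The function

$$
F(E)=\sum_{n=1}^L\left[\ln(1+\tilde b_nr_{n-1})+\ln\frac{(Q_n)_{22}}{(Q_n)_{22}|_{\lambda=0}}\right]
$$

is analytic in the upper half-disk and continuous up to its boundary. On the real axis, $\mathrm{Re}\,F=\Lambda_L$. The second logarithm is $O(\lambda^2)$, so

$$
F=\kappa\sum_{n=1}^Lr_{n-1}+O(\epsilon\lambda^2L/E'').
$$

On the arc $|E|=\rho$, Eq. (13) and the bounds on $r_n$ give

$$
r_n-r_{n-1}=iqr_{n-1}+\kappa+O\big((W+\lambda+\rho^2)\lambda/E''\big).
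$$

Summing over $n$ and solving for $\sum r_{n-1}$, we find

$$
F(E)=\frac{iv\kappa^2L}{2E}+O(\delta_\rho\lambda^2L/E'').
$$

On this arc $|1-E^2/\rho^2|=2E''/\rho$, which cancels the singularity of the error term. Cauchy's theorem yields

$$
\int_{-\rho}^\rho(1-E^2/\rho^2)F\,dE=\tfrac\pi2v\kappa^2L+O(\delta_\rho\lambda^2L).
$$

Twice the real part is Eq. (7).

For Eq. (8), we use $1-\mathcal T\le-\ln\mathcal T$ and the bound $w_T\le(1-E^2/\rho^2)/4k_BT$, valid for $|E|\le\rho/2$ and $k_BT\le\rho/4$. The remaining energies have thermal weight at most $2e^{-\rho/2k_BT}$. This proves (iv).

### C. Re-entrance

At $W=0$, Eq. (11) shows that $Q_n$ converges exponentially to a matrix $Q_\infty$. The difference vanishes at $\lambda=0$, so Cauchy's estimate gives $\sum_n\|Q_n-Q_\infty\|=O(\lambda)$.

A fixed point of the map (12) associated with $Q_\infty$ solves

$$
\bar b\,r^2+(1-e^{i\theta})r-e^{i\theta}b=0.
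$$

For $C\lambda\le|E|\le\varepsilon_0$, this has a root $r_*=O(\lambda/|E|)$. Each step of Eq. (12) is an isometry of the Poincaré disk and moves $r_*$ by $O(\|Q_n-Q_\infty\|)$. The distance from $r_n$ to $r_*$ therefore stays within $O(\lambda)$ of its initial value.

Thus $1-\mathcal T_L\le C\lambda^2/E^2$ for every $L$. Integrating over energy,

$$
1-G/G_0\le C\lambda/k_BT+2e^{-\varepsilon_0/k_BT}\qquad(W=0).
$$

This proves the first line of Eq. (9).

In the other two cases $z\to0$ and $k_BT\le W^2$, so Eq. (6) applies. At thermal energies $\gamma_EL\asymp\lambda^2L/W^2$. This diverges for $W^2=k_BT$ and vanishes for $W^2\gg\lambda^2L$, which proves (v).

## VII. Discussion and conclusion

In conclusion, weak nonmagnetic disorder can restore the conductance of the Rashba-gapped helical edges completely, in samples shorter than $D/\kappa^2$. It does so by randomizing the relative phase of the two modes, so that spin-flip amplitudes no longer add coherently. Sublattice symmetry prevents this for $\sigma_z$-type disorder, which can only renormalize the clean decay rate. This agrees qualitatively with the weaker enhancement reported in Ref. [8]. The edge nevertheless remains localized for every $\lambda>0$ in our range, although its states look extended in samples shorter than $\xi$.

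The sum rule explains why disorder and heating can work against each other. In a long clean ribbon, backscattering is concentrated in the narrow Rashba gap, and thermally excited carriers avoid it. Disorder spreads the same total weight over an energy range of order $vD$. When this range matches $k_BT$, the whole thermal window is blocked. When it is wide enough, backscattering is weak at every energy and the plateau returns.

The results concern noninteracting, phase-coherent electrons and assume the clean band structure (A). We have not optimized $\varepsilon_0$, and the proofs require the bulk gap to stay open. They therefore do not cover the values $W\approx1$, $M_z=0.15$ simulated in Ref. [8]. In-plane magnetic disorder is also not treated. Within this range, Eqs. (6) and (9) give length and temperature dependences with which the Rashba explanation of the experiment [5] can be tested.
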